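\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\SC{\mathcal S}
\def\TC{\mathcal T}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\supp{\operatorname{supp}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\noindent{\large\bf Quantum Fields with Indefinite Metric from Convoluted White Noise:
the Exact Range of the Hilbert Space Structure Condition}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Schwinger functions of convoluted generalized white noise are continued to
tempered Wightman functions for a large class of covariant kernels, in every
dimension $d\ge2$. A scalar model with non-Gaussian noise is shown to satisfy
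the Hilbert space structure condition of Morchio and Strocchi if and only if its
smeared real time propagator grows more slowly than every positive power. For
the Green function of $(-\Delta+m_0^2)^\alpha$, $m_0>0$, this happens exactly
when $\alpha\le(d+1)/2$. The same bound, on the order of the poles, is necessary
and sufficient for vector models with positive mass spectrum. The massless
scalar models satisfy the condition whenever they have second moments.
\end{abstract}

\section*{Introduction}
In quantum field theory with indefinite metric, positivity of the Wightman
functions is replaced by the Hilbert space structure condition (HSSC) of Morchio
and Strocchi \cite{MS}. This condition decides whether the fields can be
represented on a Krein space. Non-Gaussian examples come from Euclidean random
fields $X=G*F$, where $F$ is a generalized white noise \cite{AGW1}. Albeverio,
Gottschalk and Wu \cite{AGW2} proved the HSSC when $G$ is the Green function of
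$(-\Delta+m_0^2)^\alpha$ with $m_0>0$ and $0<\alpha\le\frac12$, and for a
quaternionic vector model in dimension four.

Later work enlarged this list. The HSSC holds for covariant differential
operators with positive mass spectrum \cite{BGL} whose inverse has only simple
poles \cite{AG1,AGW3}. It is stated in \cite{AGY} for signed superpositions of
free covariances, and in \cite{AG2} for $0<\alpha<1$. Gottschalk \cite{Go}
asserts it for the dipole case $\alpha=2$. All these are sufficient conditions,
and we know of no earlier model of this type for which the HSSC was shown to
fail. Positivity itself fails for the scalar power kernels with non-Gaussian
noise \cite{AG2}.

One might therefore expect the HSSC to hold for every $\alpha>0$. The purpose of
this paper is to show that it does not, and to determine when it does. For
non-Gaussian noise and $m_0>0$ the exact range is
$$0<\alpha\le\frac{d+1}{2}.$$
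Beyond this range all the other modified Wightman axioms still hold, but there
is no Hilbert majorant. This is a special case of a necessary and sufficient
condition for general scalar kernels, massive or massless. We also settle the
case of covariant differential operators with positive mass spectrum and poles
of any order. In particular, the assertion of \cite{Go} is confirmed for
$d\ge3$ and has to be corrected for $d=2$.

The main tool is a position space formula for the truncated Wightman functions.
It is obtained by splitting the Euclidean vertex integral at the external times,
as in \cite{AGW1}, and deforming it to a complex time contour of the kind used
by Keldysh \cite{Ke}. Related formulae with retarded propagators occur in
\cite{GT}. Test functions with space-like momenta, which enter our proof of
necessity, were used for these models in \cite{AG2} to disprove positivity.

Section 1 recalls the axioms. Section 2 gives a form of the HSSC for truncated
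functions which is both necessary and sufficient. The models and their Wightman
functions are constructed in Section 3. The main result, Theorem \ref{main}, is
stated and proved in Section 4.

\section{The modified Wightman axioms}
Throughout, $d\ge2$. For $k=(k^0,\vec k)\in\R^d$ we write
$k^2=(k^0)^2-|\vec k|^2$, while $|k|$ is the Euclidean norm and
$\jb k=(1+|k|^2)^{1/2}$. The open light cones are $V^\pm$, and $\theta$ is the
Heaviside function. We put
$\hat f(k)=\int e^{-i(k^0x^0+\vec k\cdot\vec x)}f(x)\,dx$,
$\SC_n=\SC(\R^{dn},\C^{q^n})$, and
$$\|f\|_{K,M}=\max_{|\beta|\le K}\ \sup_x\ \jb x^M|\partial^\beta f(x)|,\qquad f\in\SC_1 .$$
The axioms for a sequence $\{W_n\}$ with $W_0=1$ are the following.

\smallskip
{\bf Axiom I} (Temperedness) $W_n\in\SC_n'$.

{\bf Axiom II} (Poincar\'e invariance) $W_n$ is translation invariant, and
covariant under a representation of the proper orthochronous Lorentz group on
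$\C^q$.

{\bf Axiom III} (Spectral condition) On $\supp\hat W_n$ one has
$k_1+\dots+k_j\in\bar V^-$ for all $j$.

{\bf Axiom IV} (Locality) $W_n(f_1\otimes\dots\otimes f_n)$ is unchanged when two
neighbouring test functions with space-like separated supports are exchanged.

{\bf Axiom V} (HSSC) There are Hilbert seminorms $p_n$ on $\SC_n$ such that
\begin{equation}\label{V}
|W_{m+n}(f\otimes h)|\le p_m(f)\,p_n(h),\qquad f\in\SC_m,\ h\in\SC_n,\ m,n\ge1 .
\end{equation}

Axiom V is usually written with $f^*$ on the left, where $*$ is the involution
of the Borchers algebra. The two forms are equivalent, as one sees on replacing
$p_m(f)^2$ by $p_m(f)^2+p_m(f^*)^2$. The sequence is called hermitian if
$W_n(f^*)=\overline{W_n(f)}$.

\begin{Theorem}[Morchio and Strocchi \cite{MS}; see also \cite{AGW2}]\label{MS}
Let $\{W_n\}$ be hermitian and satisfy Axioms I--IV. The inner product which it
defines on the Borchers algebra has a Hilbert majorant if and only if Axiom V
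holds. In that case the $W_n$ are the vacuum expectation values of a local,
covariant, $T$-symmetric field on a Hilbert space with a self-adjoint metric
operator $T$, $T^2=1$.
\end{Theorem}

The truncated functions $W_n^T$ are defined by
\begin{equation}\label{trunc}
W_n(f_1\otimes\dots\otimes f_n)=\sum_I\prod_{\{j_1<\dots<j_l\}\in I}
W_l^T(f_{j_1}\otimes\dots\otimes f_{j_l}),
\end{equation}
where $I$ runs over the partitions of $\{1,\dots,n\}$. Axioms I--IV and
hermiticity pass from $\{W_n^T\}$ to $\{W_n\}$.

\section{A necessary and sufficient condition on truncated Wightman functions}
The criterion in \cite{AGW2} asks for one Schwartz norm which controls all the
variables of all $W_n^T$. We need a weaker requirement. A sequence
$T_n\in\SC_n'$ is said to have \emph{property} (U) if there are continuous
seminorms $\pi_m$, $\pi_{m,n}$ on $\SC_1$ such that
$$|T_{m+n}(f\otimes h)|+|T_{m+n}(h\otimes f)|
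\le\prod_{l=1}^m\pi_m(f_l)\prod_{l=1}^n\pi_{m,n}(h_l)$$
for all $m,n\ge1$, $f=f_1\otimes\dots\otimes f_m$ and
$h=h_1\otimes\dots\otimes h_n$. The point is that $\pi_m$ does not depend on $n$.

\begin{Theorem}\label{crit}
For a sequence of tempered distributions the following are equivalent:
\begin{itemize}
\item[(a)] $\{W_n\}$ satisfies Axiom V;
\item[(b)] $\{W_n^T\}$ has property (U);
\item[(c)] $\{W_n^T\}$ satisfies (\ref{V}) with continuous Hilbert seminorms.
\end{itemize}
\end{Theorem}

Arguments of this kind are familiar in the theory of the Borchers algebra, see
\cite{Y,Hof}, and we include the proof for completeness.

\begin{proof}
Suppose that a sequence $\{T_n\}$ satisfies (\ref{V}). Set
\begin{align*}
p_m'(f)&=\sup\{|T_{m+n}(f\otimes h)|:\ n\ge1,\ p_n(h)\le1\}\le p_m(f),\\
p_n''(h)&=\sup\{|T_{m+n}(f\otimes h)|:\ m\ge1,\ p_m'(f)\le1\}\le p_n(h).
\end{align*}
These are finite, lower semicontinuous seminorms on Fr\'echet spaces, so they
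are continuous. Since $|T_{m+n}(f\otimes h)|\le p_m'(f)p_n''(h)$, property (U)
follows.

Conversely, assume (U). Let $(e_j)_{j\ge1}$ be the Hermite basis of
$L^2(\R^d,\C^q)$, ordered by degree. Choose $c_n\ge1$ and $K_n$ so that
$\pi_n(e_j)$ and all $\pi_{m,n}(e_j)$ with $m\le n$ are at most $c_nj^{K_n}$.
For $\beta\in\N^n$ put $e_\beta=e_{\beta_1}\otimes\dots\otimes e_{\beta_n}$ and
$[\beta]=\beta_1\cdots\beta_n$. Applying (U) with the shorter group of variables
in the role of $f$, we get
$$|T_{m+n}(e_\beta\otimes e_\gamma)|\le c_m^m[\beta]^{K_m}\,c_n^n[\gamma]^{K_n}.$$
Now $\sum_{\gamma\in\N^n}[\gamma]^{-2}<2^n$. By the Cauchy--Schwarz inequality,
(\ref{V}) holds with the continuous Hilbert norms
$p_n(h)^2=(2c_n^2)^n\sum_\gamma[\gamma]^{2K_n+2}|(e_\gamma,h)|^2$.

It remains to see that (U) holds for $\{W_n\}$ exactly when it holds for
$\{W_n^T\}$. By (\ref{trunc}) and its inverse, each sequence is a linear
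combination of products of the other over partitions. A block of a partition
contains $m'\le m$ of the $f_l$ and $n'\le n$ of the $h_l$, in the original
order. Estimate it by (U) if $m'n'\ne0$, and by temperedness otherwise. Only
finitely many seminorms, determined by $m$ alone, are then applied to the $f_l$.
All constants can be absorbed into $\pi_{m,n}$.
\end{proof}

Note that (U) is unaffected by a change of finitely many $W_n^T$.

\section{Wightman functions of convoluted generalized white noise}
\subsection{The models}
Let $F$ be a centred $\R^r$-valued generalized white noise with L\'evy
characteristic
$$\psi(v)=-\tfrac12v\cdot\Sigma v+\int_{\R^r\setminus\{0\}}
(e^{is\cdot v}-1-is\cdot v)\,\nu(ds),$$
where $\Sigma\ge0$ and $\int|s|^n\nu(ds)<\infty$ for all $n\ge2$. Its cumulants
are the symmetric complex multilinear forms
$$C_n(v_1,\dots,v_n)=\delta_{n,2}\,v_1\cdot\Sigma v_2+\int\prod_{l=1}^n(s\cdot v_l)\,\nu(ds),
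\qquad n\ge2.$$
Let $\delta(z)$ denote the distance from $z\in\C$ to $(-\infty,0]$.

\begin{Definition}\label{adm}
A symbol $\sigma$ is \emph{admissible} if it is a finite sum of terms
$P(k)g(|k|^2)$. Here $P$ is a homogeneous polynomial with values in the
$r\times q$ matrices, $g$ is holomorphic on $\C\setminus(-\infty,0]$, and for
some $C,N,a$
$$|g(z)|\le C|z|^{-a}(1+|z|)^N\bigl(|z|/\delta(z)\bigr)^N,\qquad 2a-\deg P<d/2 .$$
We also require $\overline{\sigma(k)}=\sigma(-k)$, and that there be orthogonal
representations $\TC,\TC'$ of $SO(d)$ on $\R^q,\R^r$ with
$\sigma(\Lambda k)=\TC'(\Lambda)\sigma(k)\TC(\Lambda)^{-1}$ and
$\psi\circ\TC'(\Lambda)=\psi$. The model is \emph{scalar} if $q=r=1$ and
$\sigma(k)=g(|k|^2)$.
\end{Definition}

The function $g(z)=(z+m_0^2)^{-\alpha}$ is admissible for all $\alpha>0$ if
$m_0>0$. If $m_0=0$ it is admissible for $\alpha<d/4$, which is exactly the
range in which the field has second moments. Stieltjes transforms (with
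subtractions) of arbitrary real tempered distributions supported in
$[m_0^2,\infty)$, $m_0>0$, are admissible. So is the quaternionic model of
\cite{AGW2}, where $d=4$ and $a=\deg P=1$.

Let $\hat G=\sigma$. Then $f\mapsto G*f$ is continuous from $\SC_1$ to
$L^2\cap L^\infty$. The Bochner--Minlos theorem gives a Euclidean random field
$X$ with characteristic functional $\exp\int\psi(G*f)\,dy$. Its truncated
Schwinger functions are $S_1^T=0$ and
\begin{equation}\label{schw}
S_n^T(f_1\otimes\dots\otimes f_n)=\int_{\R^d}C_n(G*f_1,\dots,G*f_n)\,dy,\qquad n\ge2 .
\end{equation}

\subsection{Real time propagators}
For $\vec k\ne0$ the function $\omega\mapsto\sigma(\omega,\vec k)$ is
holomorphic off the two rays $\pm i[|\vec k|,\infty)$. Put
$\ell=|\omega|+|\vec k|$. Factorizing $\omega^2+E^2$ for $E\ge|\vec k|$ shows
that $\delta(\omega^2+|\vec k|^2)\ge\frac12\ell|\Re\omega|$. Hence, for some
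$0\le b<d/2$ and a new integer $N\ge b$,
\begin{equation}\label{symb}
|\sigma(\omega,\vec k)|\le C\ell^{-b}(1+\ell)^N(\ell/|\Re\omega|)^N .
\end{equation}
Define tempered distributions $R$ and $A$ by
$$\hat R(k)=\sigma(ik^0+0,\vec k),\qquad \hat A(k)=\sigma(ik^0-0,\vec k).$$
For $\eta\in V^\pm$ one has $\delta(-(k+i\eta)^2)\ge\eta^2$. Thus $\hat R$ and
$\hat A$ are boundary values of tempered holomorphic functions on the tubes
$\R^d-iV^+$ and $\R^d+iV^+$. By the Paley--Wiener--Schwartz theorem
\cite[Section IX.3]{RS},
$$\supp R\subset\bar V^+,\qquad\supp A\subset\bar V^- .$$

For fixed $\vec k\ne0$ the difference $\hat R-\hat A$ vanishes on
$|k^0|<|\vec k|$. We may therefore define, for each such $\vec k$,
$$\hat D^\pm(k)=\pm i\,\theta(\pm k^0)\,(\hat R-\hat A)(k).$$
We write $Rf$, $Af$, $D^\pm f$ for the convolutions with $f$, and set
$$Bf(x)=\theta(x^0)\,Af(x)+\theta(-x^0)\,Rf(x).$$

\begin{Lemma}\label{prop}
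The $D^\pm$ are tempered, $\supp\hat D^\pm\subset\bar V^\pm$, and
\begin{equation}\label{jump}
D^+-D^-=i(R-A),\qquad G(y)=D^\pm(iy^0,\vec y)\quad\hbox{for }\pm y^0>0 .
\end{equation}
There are an integer $K$ and a bounded function $\varepsilon\in L^2(0,\infty)$,
vanishing at infinity, such that for all $t\in\R$ and $\tau,M\ge0$
\begin{align}
|D^\pm f(t\pm i\tau,\vec x)|&\le C\|f\|_{K,K}\jb t^K,\label{sup}\\
\|D^\pm f(t\pm i\tau,\cdot)\|_{L^2(\R^{d-1})}&\le\varepsilon(\tau)\|f\|_{K,K}\jb t^K,\label{L2}\\
|Bf(x)|&\le C_M\|f\|_{K,K+M}\jb x^{-M}.\label{B}
\end{align}
\end{Lemma}

\begin{proof}
A holomorphic function bounded by $|\Im\zeta|^{-N}$ has boundary values of order
$N+1$, with a uniform bound \cite[Theorem 3.1.11]{Hor}. We apply this to
(\ref{symb}) after rescaling by $\lambda>0$. If $|\vec k|\le2\lambda$ and
$\supp\varphi\subset[-2\lambda,2\lambda]$, then
\begin{equation}\label{dyad}
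|\langle\hat R(\cdot,\vec k),\varphi\rangle|+|\langle\hat A(\cdot,\vec k),\varphi\rangle|
\le C\lambda^{1-b}(1+\lambda)^N\max_{j\le N+1}\lambda^j\|\varphi^{(j)}\|_\infty .
\end{equation}
Take a smooth partition of unity $\sum_{\lambda\in2^{\mathbb Z}}\chi(k/\lambda)=1$
on $\R^d\setminus\{0\}$, with $\chi$ supported in $\frac12\le|k|\le2$. In the
$\lambda$-th piece of $\hat D^\pm$, the factor $\theta(\pm k^0)$ can be replaced
by a smooth function of $k^0/\lambda$ supported in $\pm k^0\ge\lambda/4$. By
(\ref{dyad}), for $K$ large, the spatial Fourier transform of the corresponding
piece of $D^\pm f(t\pm i\tau,\cdot)$ is bounded by
$$C\|f\|_{K,K}\jb t^{N+1}\,\lambda^{1-b}(1+\lambda)^{-d-2}e^{-\lambda\tau/5}\,
1_{\{|\vec k|\le2\lambda\}} .$$
Integration over $\vec k$ and summation over $\lambda$ give temperedness and
(\ref{sup}). Plancherel's theorem gives (\ref{L2}) with
$$\varepsilon(\tau)=C\sum_\lambda\lambda^{(d+1)/2-b}(1+\lambda)^{-d-2}e^{-\lambda\tau/5}.$$
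This function is square integrable because $b<d/2$.

The first identity in (\ref{jump}) holds for each $\vec k\neq0$ by definition.
For the second, test $(2\pi)^{-1}\int e^{i\omega y^0}\sigma(\omega,\vec k)\,d\omega$
with a function of $y^0$ compactly supported in $\pm y^0>0$, and fold the
contour around the ray $\pm i[|\vec k|,\infty)$. Both identities can be
integrated over $\vec k$ by the bounds just obtained.

Finally, let $U$ be the unit neighbourhood of $\bar V^-$. For $K$ large,
$$|Af(x)|\le C\max_{|\beta|\le K}\ \sup_{y\in U}\ \jb y^K|\partial^\beta f(x-y)|.$$
If $x^0\ge0$ and $y\in U$, then $\jb x+\jb y\le C\jb{x-y}$. This proves
(\ref{B}) for $x^0\ge0$. The case $x^0\le0$ is symmetric.
\end{proof}

\subsection{Analytic continuation}
Put $W_1^T=0$, and for $n\ge2$
\begin{align}
W_n^T(f_1\otimes\dots\otimes f_n)
={}&\sum_{j=1}^n\int_{\R^d}C_n(D^+f_1,\dots,D^+f_{j-1},Bf_j,D^-f_{j+1},\dots,D^-f_n)\,dx\nonumber\\
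&+\sum_\pm\int_0^\infty\!\!\int_{\R^{d-1}}C_n(D^\pm f_1,\dots,D^\pm f_n)(\pm i\tau,\vec x)\,d\vec x\,d\tau .
\label{W}
\end{align}
We call the last two integrals the \emph{tails}.

\begin{Theorem}\label{cont}
For every admissible symbol, the functions (\ref{W}) satisfy Axioms I--IV. Their
Fourier--Laplace transforms at the points $(iy_l^0,\vec y_l)$,
$y_1^0<\dots<y_n^0$, are the Schwinger functions (\ref{schw}). They are
hermitian for scalar models, and more generally whenever the Schwinger functions
are covariant under an extension of $\TC$ to $O(d)$.
\end{Theorem}

The Fourier--Laplace transform is injective. Hence (\ref{W}) agrees with the
Wightman functions of \cite{AGW1,AGW2} for the models treated there.

\begin{proof}
\emph{Temperedness.} By Lemma \ref{prop}, all integrals converge absolutely and
are continuous in each $f_l$. The nuclear theorem gives Axiom I. Invariance under
spatial translations is evident.

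\emph{Continuation.} The symbol $(1+|k|^2)^{-J}\sigma$ is again admissible. One
recovers $S_n^T$ and $W_n^T$ for $\sigma$ from those for this symbol by applying
$(1-\Delta)^J$ and $(1+\Box)^J$, respectively, in each variable. So in this step
we may work with the new symbol, with $J$ as large as we like.

Take the sharp time test functions $f_l=\delta(x^0)u_l(\vec x)$ with
$\hat u_l\in C_c^\infty$. For bounded $\vec k$ and large $|k^0|$, the smooth
factor $(1-k^2)^{-J}$ supplies the decay which $\hat f$ supplied in the proof of
Lemma \ref{prop}. Thus bounds of the form (\ref{sup}), (\ref{L2}) hold for
$D^\pm f_l$. Moreover, $D^\pm f_l$, $Rf_l$ and $Af_l$ are continuous functions
of time with values in $L^2\cap L^\infty(\R^{d-1})$, and
$G*f_l\in L^2\cap L^\infty(\R^d)$.

For $\Im z_1\le\dots\le\Im z_n$ and $0\le j\le n$, let $\Pi_j(\zeta)$ be the
integral over $\vec x$ of $C_n(v_1,\dots,v_n)$, where
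$$v_l=D^+f_l(\zeta-z_l,\vec x)\quad(l\le j),\qquad
v_l=D^-f_l(\zeta-z_l,\vec x)\quad(l>j).$$
With $z_0=z_1-i\infty$ and $z_{n+1}=z_n+i\infty$, define
$$w(z_1,\dots,z_n)=-i\sum_{j=0}^n\int_{z_j}^{z_{j+1}}\Pi_j(\zeta)\,d\zeta ,$$
the integrals being taken along straight lines. Parametrizing the lines shows
that $w$ is continuous, polynomially bounded, translation invariant, and
holomorphic for $\Im z_1<\dots<\Im z_n$. It is therefore the Fourier--Laplace
transform of its restriction to $\R^n$.

At $z_l=iy_l^0$, the second identity in (\ref{jump}) shows that $w$ is
(\ref{schw}), smeared in space with the $u_l$. For real $z_l$, Cauchy's theorem
and (\ref{L2}) allow us to move the two vertical lines to $\Re\zeta=0$. This
gives the tails, plus
$$-i\sum_{j=1}^n\int_0^{z_j}(\Pi_{j-1}-\Pi_j)(t)\,dt .$$
In the $j$-th term here, the $j$-th argument of $C_n$ is
$-i(D^--D^+)f_j=(A-R)f_j$, evaluated at time $t-z_j$. For $z_j>0$ only $A$
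contributes, and $Af_j(t-z_j,\cdot)=0$ for $t>z_j$. For $z_j<0$ only $R$
contributes, the integral is reversed, and $Rf_j(t-z_j,\cdot)=0$ for $t<z_j$. In
both cases we obtain the $j$-th term of (\ref{W}).

So $w|_{\R^n}$ is $W_n^T$ smeared in space. The $u_l$ form a dense set, and we
have proved time translation invariance and the continuation property.

\emph{Spectral condition.} Fix $j$. In every term of (\ref{W}), either $D^+$
acts on all of $f_1,\dots,f_j$, or $D^-$ acts on all of $f_{j+1},\dots,f_n$. The
Fourier transform of the term is accordingly supported in
$k_1+\dots+k_j\in\bar V^-$, or in $k_{j+1}+\dots+k_n\in\bar V^+$. On
$\supp\hat W_n^T$ the total momentum vanishes, so these conditions coincide.

\emph{Locality.} Exchange $f=f_j$ and $h=f_{j+1}$. Since $C_n$ is symmetric,
only the terms $j$ and $j+1$ of (\ref{W}) change. By (\ref{jump}), the
difference has in these two slots the symmetric tensor
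$$i(R-A)f\cdot Bh-iBf\cdot(R-A)h=i\,(Rf\cdot Ah-Af\cdot Rh),$$
for either sign of $x^0$. It vanishes if the supports of $f$ and $h$ are
space-like separated.

\emph{Covariance and hermiticity.} These follow as in \cite{OS}. The
differential equations which express the $SO(d)$ covariance of $S_n^T$ continue
analytically to those which express Lorentz covariance of $W_n^T$, under the
continuation of $\TC$. Likewise, reality, symmetry and covariance under the time
reflection $\vartheta$ continue to hermiticity for the involution
$f\mapsto\TC(\vartheta)\bar f$.
\end{proof}

\section{The range of the Hilbert space structure condition}
If $\nu=0$, then $W_n^T=0$ for $n\ge3$, and Axiom V holds. Assume from now on
that $\nu\ne0$. Let $E$ be the orthogonal projection onto the span of
$\supp\nu$; for scalar models $E=1$. Consider the growth condition
\begin{equation}\tag{G}
ED^\pm f(x)=O(\jb x^{\epsilon})\ \hbox{ on }\R^d,\quad\hbox{for all }f\in\SC_1\hbox{ and all }\epsilon>0 .
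\end{equation}

\begin{Theorem}\label{main}
Let $d\ge2$, let the noise be non-Gaussian, and let $\sigma$ be admissible. The
Wightman functions satisfy Axioms I--IV, and the following holds.
\begin{itemize}
\item[(a)] Condition (G) implies Axiom V.
\item[(b)] For every scalar model, Axiom V is equivalent to (G).
\item[(c)] Let $\sigma(k)=(|k|^2+m_0^2)^{-\alpha}$ with $\alpha>0$. If $m_0>0$,
Axiom V holds if and only if $\alpha\le(d+1)/2$. If $m_0=0$, it holds in the
whole range $\alpha<d/4$.
\item[(d)] Let $\sigma=L^{-1}$, where $L(k)$ is a covariant polynomial matrix
whose determinant, as a polynomial in $|k|^2$, has only negative zeros. Write
$$E\sigma(k)=\frac{Q(k)}{\prod_l(|k|^2+m_l^2)^{n_l}}$$
in lowest terms, with distinct $m_l>0$. Then Axiom V holds if and only if
$n_l\le(d+1)/2$ for all $l$.
\end{itemize}
For hermitian models, the Krein space representation of Theorem \ref{MS} exists
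whenever Axiom V holds. In the other cases there is no Hilbert majorant.
\end{Theorem}

The statements on Axioms I--IV and on Krein spaces follow from Theorems
\ref{cont} and \ref{MS}. Condition (G) holds whenever $\hat D^\pm$ are tempered
measures, for then $D^\pm f$ is bounded. Thus (a) contains the quaternionic
model of \cite{AGW2}, the models with simple poles, and all admissible signed
superpositions of free covariances.

\subsection{Proof of Theorem \ref{main} (a)}
We verify (U) for $\{W_n^T\}$. We may assume $m+n\ge3$, so that $C_{m+n}$ depends
on its arguments only through their images under $E$. By (G) and the
Banach--Steinhaus theorem,
$$h\mapsto\sup_x\ \jb x^{-1/n}\bigl(|ED^+h(x)|+|ED^-h(x)|\bigr)$$
is a continuous seminorm.

Consider (\ref{W}) for $f\otimes h$ or $h\otimes f$. By (\ref{sup}) and
(\ref{L2}), the tails are bounded by a constant times the product of the norms
$\|\cdot\|_{K,K}$ of all the test functions.

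Suppose that $B$ acts on one of the $h_l$. Use (\ref{sup}) for all other
factors, and (\ref{B}) with $M=(m+n)K+d+1$. The $f_l$ then enter only through
$\|f_l\|_{K,K}$.

Suppose that $B$ acts on one of the $f_l$. Use (\ref{sup}) for the other $f_l$,
and the seminorm above for the $h_l$. Together these factors grow at most like
$\jb x^{mK+1}$, whatever $n$ is. So (\ref{B}) with $M=mK+d+2$ makes the integral
converge.

Thus (U) holds with $\pi_m=\|\cdot\|_{K,(m+1)K+d+2}$, and Theorem \ref{crit}
gives Axiom V. \qed

\subsection{Proof of Theorem \ref{main} (b)}
We shall show that, for $h\in\SC_1$, every power $(D^+h)^n$ can be read off from
$W_{n+4}^T$ by means of four variables only. Axiom V then bounds the growth of
all these powers by one exponent. The following lemma converts a distributional
bound into a pointwise one.

\begin{Lemma}\label{point}
Let $H$ be smooth, and suppose that for some integer $M\ge1$ the function $H$
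and each of its derivatives are $O(\jb x^M)$. If
$|\int H\phi\,dx|\le C\|\phi\|_{K',K'}$ for all $\phi\in\SC$, then
$H(x)=O(\jb x^{d+2K'})$.
\end{Lemma}

\begin{proof}
Take $\phi_0\in\SC$ with $\hat\phi_0=1$ near the origin, and put
$\phi_x(y)=\jb x^d\phi_0(\jb x(y-x))$. All moments of $\phi_0$ of positive order
vanish. Taylor's formula of order $M$ therefore gives
$H(x)-\int H\phi_x\,dy=O(\jb x^{-M}\jb x^M)=O(1)$. On the other hand,
$\|\phi_x\|_{K',K'}=O(\jb x^{d+2K'})$.
\end{proof}

In a scalar model $\hat D^-(k)=\hat D^+(-k)$ and
$D^-f=\overline{D^+\bar f}$. On $\{k^0>0\}$ we have
$$\hat D^+(k)=\varrho(k^2),\qquad\varrho(\mu)=i\bigl(g(-\mu+i0)-g(-\mu-i0)\bigr),$$
and $\hat D^+$ is Lorentz invariant away from the origin. If $\varrho=0$, then
$D^\pm=0$ and (G) is trivial. So assume $\varrho\ne0$.

\begin{Lemma}\label{extract}
There is a continuous linear map $\phi\mapsto f_\phi$ from $\SC_1$ to $\SC_4$
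such that, for all $n\ge1$ and $h\in\SC_1$,
\begin{equation}\label{ext}
W_{n+4}^T(h^{\otimes n}\otimes f_\phi)=c_{n+4}\int(D^+h)^n\,\phi\,dx,
\qquad c_{n+4}=\int s^{n+4}\nu(ds).
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: a space-like variable.} Put $H=(D^+h)^n$, so that
$\supp\hat H\subset\bar V^+$. If $\hat f_3$ has compact support in $\{k^2<0\}$,
then $D^\pm f_3=0$ and $Bf_3=Rf_3=Af_3$. For $f=f_1\otimes\dots\otimes f_4$,
only one term of (\ref{W}) survives:
\begin{equation}\label{one}
W_{n+4}^T(h^{\otimes n}\otimes f)=c_{n+4}\int H\,\Phi_f\,dx,
\end{equation}
where $\Phi_f=D^+f_1\cdot D^+f_2\cdot Rf_3\cdot D^-f_4$. Equivalently,
\begin{equation}\label{Phi}
\hat\Phi_f(-\xi)=(2\pi)^{-3d}\int\hat D^+(k_1)\hat D^+(k_2)\hat D^+(p)\,g(-k_3^2)\,
\hat f(k_1,k_2,k_3,-p)\,dk_1\,dk_2\,dp ,
\end{equation}
with $k_3=p-\Xi$ and $\Xi=\xi+k_1+k_2$. By linearity and continuity, (\ref{one})
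and (\ref{Phi}) hold for every $f\in\SC_4$ with $\hat f$ compactly supported in
$\{k_3^2<0\}$. We shall choose $f$ so that $\hat\Phi_f(-\xi)=\hat\phi(-\xi)$ for
$\xi$ near $\bar V^+$.

\emph{Step 2: the first two variables.} The support of $\hat D^+$ contains a pair
of points $(k^0,\pm\vec k)$ with $k^0>0$. Hence there is
$e\in C_c^\infty(\R^{2d})$ with $\langle\hat D^+\otimes\hat D^+,e\rangle=1$ and
$k_1+k_2\in V^+$ on $\supp e$. Choose a smooth function $\zeta$ with bounded
derivatives, equal to $1$ near $\bar V^+$ and supported within a small distance
of $\bar V^+$. For some $M_0>0$ we then have
$$\Xi^0>0,\quad\Xi^2>M_0^2\qquad\hbox{whenever }\xi\in\supp\zeta,\ (k_1,k_2)\in\supp e .$$

\emph{Step 3: the last two variables.} Fix such a $\Xi$ and put
$M=(\Xi^2)^{1/2}$. We use $\mu=p^2$ and $\mu'=(p-\Xi)^2$ as coordinates, in the
region $\mu>-M_0^2$, $\mu'<0$. In the rest frame of $\Xi$, with
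$\kappa=|\vec p|$,
$$p^0=\frac{M^2+\mu-\mu'}{2M}>0,\qquad
4M^2\kappa^2=(M^2-\mu)^2-2\mu'(M^2+\mu)+\mu'^2\ge\mu'^2,$$
and
$$dp=\frac{\kappa^{d-3}}{4M}\,d\mu\,d\mu'\,d\Omega ,$$
where $d\Omega$ is the surface measure on $S^{d-2}$ (counting measure if $d=2$).
Since $\varrho\ne0$ and $g\not\equiv0$, we can choose
$\varphi_1\in C_c^\infty((-M_0^2,\infty))$ and
$\varphi_2\in C_c^\infty((-\infty,0))$ with
$$\langle\varrho,\varphi_1\rangle=1,\qquad\int g(-\mu')\varphi_2(\mu')\,d\mu'=1 .$$
Set
$$\Gamma(p,\Xi)=\frac{4M\kappa^{3-d}}{|S^{d-2}|}\,\varphi_1(\mu)\,\varphi_2(\mu'),$$
with $\kappa$ expressed through $M,\mu,\mu'$. Then
\begin{equation}\label{norm}
\int\hat D^+(p)\,g(-(p-\Xi)^2)\,\Gamma(p,\Xi)\,dp=1 .
\end{equation}
On the support of $\Gamma$ we have $\kappa\ge c/M$. We also have
$|p|\le C|\Xi|$ there, because $|p|\le CM$ in the rest frame and the boost to
that frame has norm at most $2\Xi^0/M$. So $\Gamma$ is smooth, and each of its
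derivatives is bounded by a power of $\jb\Xi$.

\emph{Step 4.} In the linear coordinates $(k_1,k_2,p,\xi)$ define
$$\hat f_\phi(k_1,k_2,p-\Xi,-p)=(2\pi)^{3d}\,\hat\phi(-\xi)\,\zeta(\xi)\,e(k_1,k_2)\,\Gamma(p,\Xi).$$
The bounds of Step 3 show that $\phi\mapsto f_\phi$ is continuous from $\SC_1$
to $\SC_4$. If $\hat\phi$ has compact support, Step 1 applies, and (\ref{Phi})
and (\ref{norm}) give $\hat\Phi_{f_\phi}(-\xi)=\zeta(\xi)\hat\phi(-\xi)$. This
proves (\ref{ext}) for such $\phi$. The general case follows by continuity.
\end{proof}

Now assume Axiom V. By Theorem \ref{crit}(c) and Lemma \ref{extract},
$$|c_{n+4}|\,\Bigl|\int(D^+h)^n\phi\,dx\Bigr|\le p_n(h^{\otimes n})\,p_4(f_\phi)
\le C_{n,h}\|\phi\|_{K',K'},$$
where $K'$ does not depend on $n$. For even $n$ we have $c_{n+4}>0$. By
(\ref{sup}), applied to the derivatives of $h$, the function $(D^+h)^n$
satisfies the hypotheses of Lemma \ref{point}. Hence
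$$D^+h(x)=O\bigl(\jb x^{(d+2K')/n}\bigr)$$
for every even $n$. This is (G), and the converse is part (a). \qed

\subsection{Proof of Theorem \ref{main} (c)}
Let $m_0>0$ and $\gamma=\alpha-(d+1)/2$. The kernel $G(y)$ is a positive multiple
of $|y|^{\alpha-d/2}K_{\alpha-d/2}(m_0|y|)$. By (\ref{jump}), for $\eta>0$,
$$D^+(x^0+i\eta,\vec x)=c\,w^{\alpha-d/2}K_{\alpha-d/2}(m_0w),\qquad
w=\bigl(|\vec x|^2-(x^0+i\eta)^2\bigr)^{1/2}.$$
Here $\Re w>0$ and $|w|\ge\eta$. Uniformly in $\Re w\ge0$, the right hand side is
$O(|w|^{-d})$ for $|w|\le1$, and it equals
\begin{equation}\label{bessel}
c'\,w^{\gamma}e^{-m_0w}\bigl(1+O(|w|^{-1})\bigr),\qquad c'\ne0,
\end{equation}
as $|w|\to\infty$.

If $\gamma\le0$, then $|D^+(x^0+i\eta,\vec x)|\le C\eta^{-d}$ for $0<\eta\le1$,
uniformly in $x$. The boundary value estimate used for (\ref{dyad}) is
translation invariant, and gives
$$\|D^+f\|_\infty\le C\sum_{j\le d+1}\|\partial_0^jf\|_{L^1}.$$
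So (G) holds. The same argument applies when $m_0=0$ and $\alpha<d/4$, since
then $D^+(x^0+i\eta,\vec x)=c\,w^{2\alpha-d}$.

In $V^+$ the boundary value of $w$ is $-i(x^2)^{1/2}$. For $h\in C_c^\infty$,
(\ref{bessel}) therefore gives
\begin{equation}\label{asym}
D^+h(t,\vec0)=c''\,t^\gamma e^{im_0t}\bigl(\hat h(m_0,\vec0)+o(1)\bigr),\qquad t\to+\infty,
\end{equation}
with $c''\ne0$. If $\gamma>0$, condition (G) fails, and by part (b) so does
Axiom V. \qed

\subsection{Proof of Theorem \ref{main} (d)}
For a polynomial $P$, let $P^M$ be the differential operator on Minkowski space
with symbol $P(ik^0,\vec k)$. Let $D^\pm_{j,m}$ be the propagators of
$(|k|^2+m^2)^{-j}$. By partial fractions, $ED^\pm f$ is a linear combination of
the functions $D^\pm_{j,m_l}Q^Mf$ with $j\le n_l$. If all $n_l\le(d+1)/2$, these
are bounded by Section 4.3, and part (a) gives Axiom V.

Conversely, assume Axiom V, and suppose that $\gamma=n_1-(d+1)/2>0$. Since
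$\sigma L=1$, we have $D^\pm L^M\phi=0$ and $BL^M\phi=\phi$. So for $n\ge2$,
formula (\ref{W}) reduces to
\begin{equation}\label{vec}
W_{n+1}^T(h^{\otimes n}\otimes L^M\phi)=\int H_n\cdot\phi\,dx,\qquad
H_n=\int(s\cdot D^+h)^n\,s\,\nu(ds).
\end{equation}
By Theorem \ref{crit}(c) and Lemma \ref{point}, $H_n$ is bounded by a power of
$\jb x$ whose exponent does not depend on $n$. Contracting with $D^+h$ and using
(\ref{sup}), we find $K''$ such that
\begin{equation}\label{contr}
\int\bigl(s\cdot ED^+h(x)\bigr)^{n+1}\nu(ds)=O(\jb x^{K''})\qquad\hbox{for all }n\ge2 .
\end{equation}

The polynomial $k\mapsto Q(ik)$ has real coefficients, because
$\overline{\sigma(k)}=\sigma(-k)$. It is covariant, because $E$ commutes with
$\TC'$. If it vanished at $(m_1,\vec0)$, it would vanish on the whole sphere
$|k|=m_1$, and $|k|^2+m_1^2$ would divide $Q$. This is excluded. Hence there is
$h_0\in C_c^\infty$ such that
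$$v=Q(im_1,\vec0)\,\hat h_0(m_1,\vec0)$$
is a non-zero real vector. It lies in the range of $E$.

Put $h=\prod_{l\ne1}(\Box+m_l^2)^{n_l}h_0$. Then $ED^+h=D^+_{n_1,m_1}Q^Mh_0$, and
(\ref{asym}) gives
$$ED^+h(t,\vec0)=c''\,t^\gamma e^{im_1t}(v+o(1)).$$
For odd $n$ we have $\int(s\cdot v)^{n+1}\nu(ds)>0$. The left hand side of
(\ref{contr}) then has the exact order $t^{(n+1)\gamma}$ at $x=(t,\vec0)$. For
large $n$ this is a contradiction. \qed

\begin{Remark}\rm
The Gaussian corrections to the noise in \cite{AGW3,Go} change only $W_2^T$, so
Theorem \ref{main} also decides Axiom V for those models. In dimension four,
double poles are allowed and triple poles are not. In \cite[Section 5]{Go} the
modified Wightman axioms are asserted for $L=(|k|^2+m^2)^2$, under the standing
assumption $d\ge2$. This is correct for $d\ge3$. For $d=2$ the function $H_n$ in
(\ref{vec}) grows like $t^{n/2}$ for odd $n$ and suitable $h$, and Axiom V fails
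on Schwartz space.
\end{Remark}

\begin{Remark}\rm
The obstruction comes only from large distances. The number of derivatives in
Lemma \ref{prop} does not depend on $M$. Hence, for every admissible symbol,
$$|W_n^T(e^{-\jb x}f_1\otimes\dots\otimes e^{-\jb x}f_n)|\le a_n\prod_l\|f_l\|_{K,0}$$
with constants $a_n$. Apply Theorem \ref{crit} to these weighted distributions.
It shows that (\ref{V}) always holds if the test functions are restricted to
$C_c^\infty$.
\end{Remark}

\begin{Remark}\rm
For vector models outside part (d), we have proved only that (G) is sufficient.
We do not claim that it is necessary, since the contraction with the cumulants
may cancel growth.
\end{Remark}

\end{document}
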